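\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\hess}{Hess}
\def\Z{\mathcal{Z}}
\def\N{\mathcal{N}}
\def\T{\mathcal{T}}
\def\Y{\mathcal{Y}}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\bS{\mathbf{S}}
\def\bm{\mathbf{m}}
\def\bc{\mathbf{c}}
\def\bW{\mathbf{W}}
\def\bk{\boldsymbol{\kappa}}
\def\bs{\boldsymbol{\sigma}}
\def\eps{\varepsilon}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\title[Caustics by reflection of arbitrary hypersurfaces]{Birationality and degree of caustics by reflection of arbitrary algebraic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{caustic, degree, birationality, evolute, distance function}

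\begin{document}

\begin{abstract}
Josse and P\`ene showed that the caustic by reflection of a generic surface of degree $d$, from a generic light position $S$, has degree $d(d-1)(8d-7)$ when counted with multiplicity. We treat every mirror, whatever its singularities and its behaviour at infinity, in every dimension. For generic $S$, exactly one component of the caustic is a hypersurface that is not a cone with vertex $S$, and the caustic map is birational over it. We compute its degree. Conical hypersurface components can occur in $\PP^n$ if and only if $n\ge5$. We also determine the smooth surfaces for which the degree is $d(d-1)(8d-7)$, and we find the sharp upper bound in every dimension.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Z=V(F)\subset\PP^n$ be an irreducible complex hypersurface of degree $d\ge2$, with $n\ge 2$. We call $\Z$ a {\bf mirror} if its generic tangent hyperplane is not isotropic, which is what is needed for reflection to make sense. Given a light position $S$, the line $(Sm)$ is reflected at $m\in\Z$ into a line $\mathcal R_m$. A generic $\mathcal R_m$ carries $n-1$ focal points, counted with multiplicity. These points form a covering space $\hat Z$ of an open subset of $\Z$, with a natural map $\Phi:\hat Z\to\PP^n$, the {\bf caustic map}. The {\bf caustic by reflection} is $\Sigma_S(\Z):=\overline{\Phi(\hat Z)}$.

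For plane curves, Josse and P\`ene studied the degree of the caustic in \cite{JP1}. They proved in \cite{JP2}, as did Catanese independently in \cite{Cat}, that $\Phi$ is birational for every curve of degree at least two and generic $S$. For surfaces, the main theorem of \cite{JP} says that, for generic $\Z$ and $S$, the degree of $\Sigma_S(\Z)$ \emph{multiplied by the degree of $\Phi$} is $d(d-1)(8d-7)$. The degree of $\Phi$ is left undetermined. Moreover the general formula of \cite{JP} requires a finite base locus, which excludes all surfaces with a singular curve. We know of no later work on these two points. The related problem of the degree of evolutes goes back to Salmon, and was treated in higher dimension by Trifogli \cite{Tri}, Catanese and Trifogli \cite{CT} and Piene \cite{Pie}.

Our first result extends the birationality theorem to all mirrors.

\begin{thm}\label{thmBIR}
Let $\Z\subset\PP^n$ be any mirror and let $S$ be generic.
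\begin{enumerate}
\item Exactly one irreducible component $\Sigma^*_S(\Z)$ of $\Sigma_S(\Z)$ is a hypersurface that is not a cone with vertex $S$. Its generic point has a single preimage under $\Phi$, and this preimage is a simple focal point.
\item If $n\le4$, or if $\Z$ is real and has a smooth real point, then no other component is a hypersurface. For each $n\ge5$ there is a mirror whose caustic has another hypersurface component.
\item If $n=3$, then $\hat Z$ is irreducible, and so $\Sigma_S(\Z)=\Sigma_S^*(\Z)$, unless $\Z$ is developable or a sphere.
\end{enumerate}
\end{thm}

The degree is expressed through two invariants. The first comes from the distance to $\Z$, seen as an algebraic function as in \cite{OS}. Take a generic line $\ell$, and the smooth complete model of the curve of pairs $(m,c)$ such that $c\in\ell$ is on the normal to $\Z$ at $m$. At a point of this curve, let $e$ be the ramification index over $\ell$ and let $z$ be a local coordinate on $\ell$. Expand
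$$t^2\ps{c-m}{c-m}=\sum_i u_iz^{i/e},$$
where $t=1$ if $c$ is finite and $t=z$ if $c$ is at infinity. Let $j$ be the least $i$ such that $u_i\neq0$ and $i/e\notin\{0,1,2,\dots\}$, with $j=\infty$ if there is none. Summing over the points of the curve, we set
$$\eps(\Z):=\sum\max(2e-j,0).$$
An ordinary point of the evolute has $(e,j)=(2,3)$ and counts once.

For a non-developable surface, let $\eps'(\Z)$ be the degree, with multiplicity, of the evolute of the cone circumscribed to $\Z$ from a generic point. It is an invariant of a plane curve, given by \eqref{gamma} and \eqref{epsprime} below. For a developable surface we set $\eps'(\Z):=0$.

\begin{thm}\label{thmDEG}
For every mirror $\Z\subset\PP^3$ and generic $S$,
$$\deg\Sigma_S^*(\Z)=\eps(\Z)+\eps'(\Z),$$
and $\eps'(\Z)$ is the multiplicity of $\Sigma_S^*(\Z)$ at $S$.
\end{thm}

Theorem \ref{thmGEN} gives the corresponding formula for every mirror in $\PP^n$. For the unit sphere, the squared distance $(\sqrt{\ps cc}-1)^2$ has two branch points on $\ell$, with $(e,j)=(2,1)$, and $\eps'=0$. So the degree is $6$.

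Theorem \ref{thmDEG} leads to a formula of Pl\"ucker type. We count the {\bf cusps} of a plane curve as $\sum\max(\mu-\mu',0)$, where $\mu$ is the multiplicity of a branch and $\mu'$ that of the dual branch. Let $r$ be the class of a generic plane section of $\Z$. Let $k$ and $k^\vee$ be the numbers of cusps of generic plane sections of $\Z$ and of its dual $\Z^\vee$, and let $k_0^\vee$ be the part of $k^\vee$ located at isotropic planes. We write $\mathcal H^\infty$ for the plane at infinity and $\mathcal C_\infty$ for the umbilical conic.

\begin{thm}\label{thmPLU}
Let $\Z\subset\PP^3$ be a non-developable mirror with arbitrary singularities. Assume that no limit $(m,\mathcal H)$ of pairs (smooth point, tangent plane) has $\mathcal H=\mathcal H^\infty$, or has $\mathcal H$ tangent to $\mathcal C_\infty$ at $m$. Then, for generic $S$,
$$\deg\Sigma_S(\Z)=9r+k+2k^\vee-k_0^\vee.$$
\end{thm}

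For instance, a Kummer quartic in general position has a caustic of degree $108$. Next we find the exact range of validity of the formula of \cite{JP} among smooth surfaces.

\begin{thm}\label{thmSMOOTH}
Let $\Z=V(F)\subset\PP^3$ be smooth of degree $d\ge2$ and let $S$ be generic. Then $\deg\Sigma^*_S(\Z)=d(d-1)(8d-7)$ if and only if
\begin{itemize}
\item[(a)] the curve $V(F,F_x^2+F_y^2+F_z^2)$ is reduced, and
\item[(b)] the curve $\Z\cap\mathcal H^\infty$ has at worst ordinary nodes, none of them on $\mathcal C_\infty$, and its local intersection numbers with $\mathcal C_\infty$ are at most $2$.
\end{itemize}
\end{thm}

For the degree with multiplicity, the sufficiency of (a) and (b) is essentially contained in \cite{JP}. Finally, we give the generic degree in all dimensions.

\begin{thm}\label{thmDIM}
Let $n\ge3$ and $d\geq2$. For generic $\Z\subset\PP^n$ of degree $d$ and generic $S$, the caustic $\Sigma_S(\Z)$ is an irreducible hypersurface of degree
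$$D_n(d):=d(d-1)\Big[2(n-1)(d-1)^{n-2}+4\sum_{i=0}^{n-2}(d-1)^i-3\Big].$$
For every mirror of degree $d$ and every $S\in\PP^n$, the degrees of the hypersurface components of $\Sigma_S(\Z)$ add up to at most $D_n(d)$.
\end{thm}

This last bound is our only result on special light positions.

The proofs rest on the observation, made in Section \ref{distance}, that Newton's map of the squared distance sends normal lines to reflected lines. Section \ref{covering} isolates the main component of $\hat Z$, and Section \ref{proofBIR} proves Theorem \ref{thmBIR}. The general degree formula is established in Section \ref{degree} and specialized to surfaces in Section \ref{proofDEG}. The last three theorems are deduced in Section \ref{explicit}. Appendix \ref{cone} contains the example for $n\ge5$.

\section{Reflected lines and the squared distance}\label{distance}

\subsection{Focal points}
We follow the projective setting of \cite{JP}. Let $\PP^n=\PP(\bW)$, where $\bW=\CC^n\oplus\CC$ has coordinates $(y,t)$, and let $\ps\cdot\cdot$ be the standard bilinear form on $\CC^n$. Thus $\mathcal H^\infty=V(t)$ and $\mathcal C_\infty=V(t,\ps yy)$. Bold letters denote lifts of points to $\bW$. For a linear form $\eta=\ps\nu y+\eta_0t$ we set
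$$\bk\eta:=(\nu,0),\qquad Q(\eta,\eta'):=\eta'(\bk\eta),\qquad Q(\eta):=Q(\eta,\eta).$$
The hyperplane $V(\eta)$ is {\bf isotropic} if $Q(\eta)=0$.

From now on $\eta$ is an equation of the tangent hyperplane to $\Z$ at $m$. Let $\Z^\circ$ be the set of smooth finite points where $Q(\eta)\ne0$. For $m\in\Z^\circ$ with $\eta(\bS)\ne0$, the line $\mathcal R_m$ joins $m$ to the mirror image $\sigma$ of $S$, given by
$$\bs=Q(\eta)\bS-2\eta(\bS)\bk\eta .$$
The Jacobian determinant of $(m,\lambda_0,\lambda_1)\mapsto\lambda_0\bm+\lambda_1\bs$ is a form of degree $n-1$ in $(\lambda_0,\lambda_1)$. It is nonzero at $(1,0)$ because $\eta(\bs)\ne0$. Its roots give the {\bf focal points} of $\mathcal R_m$. We let $\hat Z$ be the set of pairs $(m,P)$ with $m$ as above and $P$ a focal point of $\mathcal R_m$, and we put $\Phi(m,P)=P$. Every component of $\hat Z$ dominates $\Z$.

\subsection{The squared distance}
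Locally on $\Z^\circ$, choose a unit normal $N$. The shape operator $A=-dN$ is a self-adjoint endomorphism of $T=N^\perp$. It is not identically zero, since $d\ge2$. We will use the classical fact that the closure of the fibre of the Gauss map through a generic point $m$ is a linear space \cite{GH}. Its affine part is $m+\ker A$.

Choose a smooth projective variety $X$, with a birational morphism to $\Z$, on which the tangent hyperplane and the normal line are given by morphisms. Let $\N\to X$ be the $\PP^1$-bundle of normal lines and $c:\N\to\PP^n$ the natural map. Over $\Z^\circ$ we write $c=m+\rho N$, so that
\begin{equation}\label{dc}
dc=(1-\rho A)\,dm+N\,d\rho .
\end{equation}
Hence $c$ is generically finite, and we may use $\bc=t(c,1)\in\bW$ as a local coordinate at a generic point of the cone over $\N$. We define
$$U:=\tfrac12t^2\rho^2,\qquad \xi:=DU\in\bW^\vee,\qquad H:=D^2U,$$
the derivatives being taken with respect to $\bc$. The Hessian $H$ is a symmetric matrix of rational functions on $\N$. We regard it both as a bilinear form and as a map $\bW\to\bW^\vee$.

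By \eqref{dc}, $\xi(y,s)=t\rho\ps N{y-sm}$. So $\xi$ is an equation of the tangent hyperplane at $m$, and $\xi(\bm)=\xi(d\bm)=0$ gives $d\xi(\bm)=0$. With the Euler identity we obtain
\begin{equation}\label{euler}
\bc-\bk\xi\in\CC\bm,\qquad \xi(\bc)=Q(\xi)=2U,\qquad H\bc=\xi,\qquad H\bm=0 .
\end{equation}
The restriction of $H$ to $\CC^n$, seen as an endomorphism, is $1-\partial m/\partial c$. Therefore
\begin{equation}\label{hess}
HN=N,\qquad H_{|T}=1-(1-\rho A)^{-1}=-\rho A(1-\rho A)^{-1}.
\end{equation}
This endomorphism has the eigenvalue $1$ identically. So $H$ is nonzero at every point where it is regular.

For $S$ finite and $\bS=(S,1)$, write $w:=S-m=w_T+w_NN$ with $w_T\in T$. We set
\begin{equation}\label{fS}
f_S:=H(\bS,\bS)=w_N^2-\rho\ps{w_T}{A(1-\rho A)^{-1}w_T}.
\end{equation}
{\bf Newton's map} of $U$ in the direction $\bS$ is the rational map $\Psi_S:\N\dashrightarrow\PP^n$ given by
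$$\boldsymbol\Psi_S:=\xi(\bS)\,\bc-U\,\bS .$$

\begin{prop}\label{newton}
Let $m\in\Z^\circ$ with $w_N\ne0$. Then $\Psi_S$ maps the normal line at $m$ isomorphically onto $\mathcal R_m$. The focal points correspond, with their multiplicities, to the roots of $\det(1-\rho A)f_S$, seen as a binary form of degree $n-1$.
\end{prop}

\begin{proof}
With $\bm=(m,1)$ and $\bs=(S-2w_NN,1)$ we have
$$\bc-\frac U{\xi(\bS)}\bS=t\Big(\bm-\frac\rho{2w_N}\bs\Big),$$
which proves the first assertion. As a function of $\bc$, the left side has Jacobian determinant $Uf_S/\xi(\bS)^2=f_S/(2w_N^2)$. By \eqref{dc}, that of $(m,\rho,t)\mapsto\bc$ is $\det(1-\rho A)$, up to a nonzero factor independent of $\rho$. The second assertion follows by the chain rule.
\end{proof}

\section{The main component of the covering space}\label{covering}

The order of a nonzero rational section of a vector bundle along a prime divisor is the least order of its coordinates in a local frame. This defines the divisor of the section. Let $\T:=\ker\eta$, a subbundle of rank $n$ of $\N\times\bW$. By \eqref{hess}, the restriction $H_{|\T}$ of the bilinear form $H$ is not zero. We introduce two divisors on $\N$, which do not depend on $S$:
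$$E:=-\dv H,\qquad E':=-\dv(H_{|\T}).$$
After clearing the poles of $H$, the equation $H(\bS,\bS)=0$ defines an effective divisor $\Y\subset\N\times\PP^n$, all of whose components dominate $\N$. Its fibre over a generic $S$ is
$$Y_S=\dv f_S+E .$$

\begin{prop}\label{irred}
The divisor $\Y$ is reduced and irreducible, and so is $Y_S$ for generic $S$.
\end{prop}

\begin{proof}
Fix a generic $m$. The second term of \eqref{fS} vanishes to order exactly one at $\rho=0$, so it is not a square in $\CC(\rho)[w_T]$. Thus $f_S$ is irreducible in $\CC(\rho)[w]$. Hence the fibre $\Y_m\subset\PP^1\times\PP^n$ of $\Y$ over $m$ is reduced and irreducible, and so is $\Y$.

Since $f_S$ is not constant in $\rho$, the projection $\Y_m\to\PP^n$ is dominant and generically finite. The equation of $\Y_m$ is homogeneous in $w$, and so is its discriminant with respect to $\rho$. So this projection is \'etale outside a cone with vertex $m$.

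Let $\tilde\Y$ be the normalization of $\Y$, and $\tilde\Y\to P'\to\PP^n$ the Stein factorization. For generic $m$, the variety $\Y_m$ dominates $P'$. The branch divisor of $P'\to\PP^n$, if nonempty, is therefore a cone with vertex $m$ for generic $m\in\Z$. But the vertices of a hypersurface form a proper linear subspace, and $\Z$ lies in no hyperplane. So there is no branch divisor. By purity of the branch locus and simple connectedness, $P'=\PP^n$. The generic fibre of $\tilde\Y$ is thus connected and normal, so $Y_S$ is irreducible. It is reduced by generic smoothness.
\end{proof}

As $f_S$ is irreducible, $\xi(\bS)$ does not vanish identically on $\Y$. We define
$$\Sigma^*_S(\Z):=\overline{\Psi_S(Y_S)}.$$

\begin{lem}\label{notcone}
For generic $S$, we have $S\notin c(Y_S)$, and $\Sigma_S^*(\Z)$ is a hypersurface that is not a cone with vertex $S$.
\end{lem}

\begin{proof}
At the points of $c^{-1}(S)$, the form $H$ is regular and $U\ne0$. By \eqref{euler} we have $f_S=2U\neq0$ there, so $S\notin c(Y_S)$. A generic point of $Y_S$ is a generic point of $\N$, where $c$ is \'etale. So $c(Y_S)$ is a hypersurface, and its projection from $S$ to $\PP^{n-1}$ is surjective. The points $c$ and $\Psi_S$ have the same projection from $S$. Hence $\Sigma^*_S(\Z)$ dominates $\PP^{n-1}$ too.
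\end{proof}

\begin{lem}\label{fixed}
For generic $S$ and $m$, the points of $Y_S$ over $m$ give simple focal points. The other focal points are exactly the images under $\Psi_S$ of
\begin{itemize}
\item the points $\rho=1/\lambda$, where $\lambda\ne0$ and $\dim\ker(A-\lambda)\ge2$;
\item the point $\rho=\infty$, if $\det A=0$.
\end{itemize}
\end{lem}

\begin{proof}
On the normal line at $m$, let $\Delta$ be the divisor of degree $n-1$ of the binary form $\det(1-\rho A)$. By Proposition \ref{newton}, the focal divisor is $\dv f_S+\Delta=Y_S+(\Delta-E)$. By \eqref{hess}, the multiplicity of $E$ at $1/\lambda$ is the size of the largest Jordan block of $\lambda$ if $\lambda\neq0$, and one less than this size if $\lambda=0$. So $\Delta-E$ is effective, with the stated support. It does not depend on $S$, whereas $Y_S$ is reduced and its generic point is generic in $\N$.
\end{proof}

\section{Proof of Theorem \ref{thmBIR}}\label{proofBIR}

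In the plane, the reflected line is recovered from the caustic as its tangent line \cite{Cat,JP2}. In higher dimension we let $S$ vary as well, and recover the tangent hyperplane of the mirror.

\begin{prop}\label{birational}
For generic $S$, the map $\Psi_S:Y_S\dashrightarrow\Sigma_S^*(\Z)$ is birational.
\end{prop}

\begin{proof}
Let $\mathcal K\subset\PP^n\times\PP^n$ be the closure of the image of $\Y$ under $(S,P)$, where $P=\Psi_S$. It is a hypersurface by Lemma \ref{notcone}. It suffices to show that $\Y\dashrightarrow\mathcal K$ is birational.

\smallskip
\emph{Step 1: the tangent space of $\mathcal K$.}
At a generic point of $\Y$, consider the linear forms
$$\alpha:=H\bS,\qquad\beta:=U\alpha-\xi(\bS)\xi .$$
We have $\alpha(\bS)=0$. By \eqref{euler}, $\alpha(\bm)=0$ and $Q(\alpha,\xi)=\alpha(\bc)=\xi(\bS)\ne0$. In particular $\alpha$ and $\xi$ are independent, and
\begin{equation}\label{reflect}
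\beta=U\,s_\xi(\alpha),\qquad\text{where}\quad s_\xi(\alpha):=\alpha-2\frac{Q(\alpha,\xi)}{Q(\xi)}\xi .
\end{equation}
Differentiating $\mathbf P=\xi(\bS)\bc-U\bS$ gives
$$d\mathbf P=\big(\alpha(d\bc)+\xi(d\bS)\big)\bc+\xi(\bS)\,d\bc-\xi(d\bc)\,\bS-U\,d\bS .$$
Since $\beta(\bc)=-U\xi(\bS)$ and $\beta(\bS)=-\xi(\bS)^2$, we obtain
$$\beta(d\mathbf P)+U^2\alpha(d\bS)=0 .$$
So a generic point of $\mathcal K$ determines each of $\alpha$ and $\beta$ up to a scalar.

Moreover $Q(\alpha)=\ps w{H^2w}$ is not identically zero on $\Y$. Otherwise it would be proportional to the irreducible form $f_S=\ps w{Hw}$. As $HN=N$, this would give $H^2=H$, contradicting $H_{|T}=-\rho A+O(\rho^2)$.

\smallskip
\emph{Step 2: a second preimage.}
Suppose that a generic point of $\mathcal K$ has two distinct preimages $(m,\rho,S)$ and $(m',\rho',S)$. Both are generic in $\Y$, and locally the second is a holomorphic function of the first.

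The tangent hyperplanes $V(\xi)$ and $V(\xi')$ are distinct. Indeed, $V(\xi)$ and $S$ determine $\sigma$, which differs from $P$. Then $m$ is the intersection of $V(\xi)$ with the line $(\sigma P)$, and $\rho$ is determined by Proposition \ref{newton}.

The reflections $s_\xi$ and $s_{\xi'}$ preserve $Q$, and $Q(\alpha)\ne0$. So \eqref{reflect} gives $s_{\xi'}(\alpha)=\pm s_\xi(\alpha)$. Now $\alpha-s_{\xi'}(\alpha)$ is a nonzero multiple of $\xi'$. The sign must therefore be negative, and $\xi'$ is proportional to $\alpha+s_\xi(\alpha)$. This form vanishes at $\bm$, and its linear part is twice the tangential part $Hw_T$ of $Hw$. Thus the tangent hyperplane at $m'$ is $m+(Hw_T)^\perp$, so that
\begin{equation}\label{second}
\ps{m'-m}{Hw_T}=0,\qquad\ps{dm'}{Hw_T}=0 .
\end{equation}
Also $\xi$ is a combination of $\alpha$ and $\beta$, which both vanish at $\bm'$. So $m'-m\in T$.

\smallskip
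\emph{Step 3: conclusion.}
Fix $(m,\rho)$ and let $S$ move on the quadric $f_S=0$. As $w_N\ne0$, the vector $w_T$ is a local coordinate on this quadric. Differentiating the first equation of \eqref{second} and using the second, we find that $m'-m$ is orthogonal to $H(T)=A(T)$. Hence $m'\in m+\ker A$. The smooth point $m'$ thus lies in the closure of the Gauss fibre of $m$, and $V(\xi')=V(\xi)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmBIR}]
It remains to examine the other focal points listed in Lemma \ref{fixed}. The point $\rho=\infty$ is sent to $\sigma$, which depends only on the tangent hyperplane. When $\det A\equiv0$, it varies in dimension at most $n-2$.

Now let $\lambda\neq0$ be a holomorphic eigenvalue on an open subset of $\Z^\circ$, whose eigenspace $V$ has constant dimension at least $2$. By \eqref{dc}, the centre $c=m+N/\lambda$ satisfies
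$$\ker dc=V\cap\ker d\lambda\ne0 .$$
So the centres fill a variety of dimension at most $n-2$. The corresponding focal points lie on the cone over this variety with vertex $S$. Together with Lemmas \ref{notcone} and \ref{fixed} and Proposition \ref{birational}, this proves (1).

If these focal points fill a hypersurface, then $\dim\ker dc=1$ generically. In that case $V$ has a local frame $(u,v)$ with $d\lambda(u)=0$ and $d\lambda(v)=1$. Let $\nabla$ be the Levi-Civita connection of $\Z^\circ$. By the Codazzi equation, the tensor $\tau(x,x',x''):=\ps{(\nabla_xA)x'}{x''}$ is symmetric. For a section $x'$ of $V$ and any tangent vector $x$,
\begin{equation}\label{codazzi}
(\nabla_xA)x'=d\lambda(x)\,x'-(A-\lambda)\nabla_xx' .
\end{equation}
So $\tau(x,x',x'')=d\lambda(x)\ps{x'}{x''}$ for $x',x''\in V$. Comparing $\tau(v,u,\cdot)$ with $\tau(u,v,\cdot)$ gives $u\perp V$.

This is impossible if $n=3$, since then $V=T$. It is also impossible if $A$ is diagonalizable, since then $V$ is nondegenerate. The latter holds generically when $\Z$ is real with a smooth real point, because $A$ is real symmetric on a Zariski dense set.

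Suppose that $n=4$, so that $u^\perp=V$ in $T$. From $\tau(\cdot,u,v)=0$ we get $(\nabla_vA)u=0$, and \eqref{codazzi} becomes $u=(A-\lambda)\nabla_vu$. But $\ps uu\equiv0$ implies $\nabla_vu\in u^\perp=V$. So $u=0$, which is absurd. With the example of Appendix \ref{cone}, this proves (2).

Finally let $n=3$. Other focal points exist only if $\det A\equiv0$, that is, if $\Z$ is developable, or if $V=T$. In the second case we have just seen that $\ker dc=T$. So $c$ and $\lambda$ are constant and $\Z$ is a sphere. This proves (3).
\end{proof}

\section{A degree formula in any dimension}\label{degree}

Let $h$, $h^\vee$ and $\zeta$ be the pull-backs to $\N$ of the hyperplane classes under $m$, $\eta$ and $c$.

\begin{thm}\label{thmGEN}
For every mirror $\Z\subset\PP^n$ and generic $S$,
$$\deg\Sigma^*_S(\Z)=E\cdot\zeta^{n-1}+E'\cdot h^\vee\cdot\zeta^{n-2}.$$
The first term equals $\eps(\Z)$. The second is the multiplicity of $\Sigma^*_S(\Z)$ at $S$.
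\end{thm}

Take local nonvanishing lifts $\eta$ and $\bc$ on $\N$, and put
$$a:=\eta(\bc),\qquad b:=\eta(\bS).$$
We have $\xi=\varphi\eta$ for a nonzero rational function $\varphi$. So $2U=\varphi a$, and
\begin{equation}\label{psi}
\Psi_S=[\,2b\,\bc-a\,\bS\,].
\end{equation}
The divisor $\mathcal I:=\{b=0\}\subset\N\times\PP^n$ is a projective bundle $p:\mathcal I\to\N$. By the definitions of $E$ and $E'$,
\begin{equation}\label{split}
\Y_{|\mathcal I}=\Y'+p^*(E-E'),
\end{equation}
where $\Y'$ is an effective divisor all of whose components dominate $\N$. The next lemma controls the base locus of \eqref{psi} without any assumption on $\Z$.

\begin{lem}\label{key}
Let $G$ be a prime divisor of $\tilde\Y$ on which $b$ vanishes. If $G$ dominates $\PP^n$ but not $\N$, then $\ord_Gb\le\ord_Ga$.
\end{lem}

\begin{proof}
The image of $G$ in $\mathcal I$ is $p^{-1}(B)$ for a prime divisor $B\subset\N$. Since it dominates $\PP^n$, the tangent hyperplane is not constant on $B$. Near the generic point of $B$, choose a regular vector field $v$, tangent to $B$, such that the derivative $v\eta$ is independent of $\eta$ along $B$. As $v$ is tangent to $B$, the function $vU/U$ is regular there. So
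$$\mathbf u:=v\bc-\frac{vU}{2U}\,\bc$$
is regular. By \eqref{euler}, $\mathbf u$ is a section of $\T$, and $H\mathbf u=v\xi-\frac{vU}{2U}\xi$. On $\T$ this linear form equals $\varphi\cdot v\eta$. Therefore
$$\ord_B(H_{|\T})\le\ord_B\varphi .$$

Suppose that $b/a$ vanishes on $G$. Then $\bS':=\bS-(b/a)\bc$ is a regular section of $\T$ near the generic point of $G$. On $G$ it equals $\bS$, which is a generic vector of $\T_{|B}$. Hence
$$\ord_GH(\bS',\bS')=\ord_G(H_{|\T})\le\ord_G\varphi .$$
On the other hand, $H\bc=\varphi\eta$ gives
$$0=H(\bS,\bS)=H(\bS',\bS')+(b/a)^2\,a\varphi ,$$
and the last term has order greater than $\ord_G\varphi$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmGEN}]
For generic $S$, the fibre $\tilde Y_S$ of $\tilde\Y$ is the normalization of $Y_S$. On it, consider the divisor
$$G_S:=\dv b-\min(\dv a,\dv b).$$
The section $a$ does not vanish on any component of $\Y'$. So, by \eqref{split} and Lemma \ref{key}, the direct image of $G_S$ in $\N$ is the fibre $Y'_S$ of $\Y'$. Since $Y_S\sim E$, its class is
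\begin{equation}\label{classY}
[Y'_S]=E\cdot h^\vee-(E-E')\cdot h^\vee=E'\cdot h^\vee .
\end{equation}

Let $\Pi$ be a generic plane through $S$, and $\Gamma\subset\tilde Y_S$ its preimage under $c$. As $S\notin c(Y_S)$, this is the preimage of a generic line under a morphism $\tilde Y_S\to\PP^{n-1}$. So $\Gamma$ is a smooth curve of class $\zeta^{n-2}$, which avoids any given subset of codimension two. By Proposition \ref{birational}, $\Psi_S$ maps $\Gamma$ birationally onto $\Sigma_S^*(\Z)\cap\Pi$, and this plane curve is reduced by Bertini's theorem.

The vectors $\bc$ and $\bS$ are independent at every point of $\Gamma$. So the base divisor of \eqref{psi} on $\Gamma$ is $\min(\dv a,\dv b)$, and
$$\deg\Sigma_S^*(\Z)=\Gamma\cdot(\zeta+G_S)=E\cdot\zeta^{n-1}+E'\cdot h^\vee\cdot\zeta^{n-2}.$$
The first term is the degree of the projection of $\Sigma^*_S(\Z)$ from $S$. Hence the second is the multiplicity at $S$.

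It remains to compute $E\cdot\zeta^{n-1}$. For a generic line $\ell$, the smooth curve $c^{-1}(\ell)$ meets a given prime divisor $B$ only if $c(B)$ is a hypersurface, and then transversally at generic points. Near such a point, take analytic coordinates $(z,z')$ on $\bW$ such that $z=0$ is the cone over $c(B)$ and $(z^{1/e},z')$ are coordinates on the cone over $\N$. If $j<\infty$, then $U=U_0+z^{j/e}U_1$, where $U_0$ is holomorphic in $(z,z')$ and $U_1$ is a unit. When $j<2e$, the leading term of $H$ is
$$\tfrac je\big(\tfrac je-1\big)z^{j/e-2}\,U_1\,dz^2,$$
so $B$ has coefficient $2e-j$ in $E$. In all other cases $H$ is regular, hence nonzero, and the coefficient is $0$. Summing over $c^{-1}(\ell)$ gives $\eps(\Z)$.
\end{proof}

\section{Proof of Theorem \ref{thmDEG}}\label{proofDEG}

Let $n=3$ and let $S$ be generic. The curve $X_S:=\{b=0\}\subset X$ is smooth by Bertini's theorem. On it, write $\bm=(y,t)$, $w=tS-y$ and $\bk\eta=(\nu,0)$. The vectors $w$ and $\nu$ do not vanish, and $\ps w\nu=0$.

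Suppose that $\Z$ is not developable, and let $d^\vee=\deg\Z^\vee$. By biduality, $X_S$ is the normalization of two mutually dual plane curves. One is the plane section $[\nu]$ of $\Z^\vee$, of degree $d^\vee$. The other is the base $[w]$ of the circumscribed cone, of degree $h\cdot h^\vee=r$.

Denote by a dot the derivative in a local parameter $z$ on $X_S$. The centres of curvature of the cone lie in the direction $\rho_0w+\rho_1\nu$ from $S$ for which $\det(w,\nu,\rho_0\dot w+\rho_1\dot\nu)=0$. This is the direction of
\begin{equation}\label{gamma}
\gamma:=\det(w,\nu,\dot\nu)\,w-\det(w,\nu,\dot w)\,\nu .
\end{equation}
By definition, $\eps'(\Z)$ is the degree of the pull-back of $\mathcal O(1)$ under $[\gamma]:X_S\to\PP^2$.

\begin{lem}\label{lines}
Let $v$ be a local field of tangent directions on $\Z^\circ$ such that $\ps v{Av}=\det A\cdot\ps vv=0$. Then its generic integral curves are lines contained in $\Z$.
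\end{lem}

\begin{proof}
If $\det A\equiv0$, then $v$ spans $\ker A$, and the integral curves are Gauss fibres. Otherwise $v$ is isotropic. The acceleration of an integral curve is then orthogonal to $N$ and to $v$, so it is proportional to $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmDEG}]
By Theorem \ref{thmGEN} and \eqref{classY}, we must show that $Y'_S\cdot\zeta=\eps'(\Z)$. The components of $\Y'$ can be read off over a generic $m$. For $w\in T$, formula \eqref{fS} gives
$$\det(1-\rho A)f_S=-\rho\ps{Aw}{\adj(1-\rho A)w}=-\rho\big(\ps w{Aw}-\rho\det A\,\ps ww\big).$$
On a component where $\ps w{Aw}=\det A\,\ps ww=0$, we have $S\in\Z$ by Lemma \ref{lines}. Such components do not contribute for generic $S$. So $Y'_S$ is empty if $\Z$ is developable or a sphere. In both cases $\eps'(\Z)=0$, since $[\gamma]$ is constant for a sphere.

In the remaining cases, $Y'_S$ is the reduced graph over $X_S$ of
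$$\rho=\frac{\ps w{Aw}}{\det A\,\ps ww}.$$
This is the radius of curvature of the circumscribed cone, as in Koenderink's formula \cite{Koe}. Indeed, differentiating $\ps wN=0$ gives $\ps{Aw}{\dot m}=0$. So the equation of the graph says that $\adj(1-\rho A)w$ is proportional to $\dot m$. Equivalently, $(1-\rho A)\dot m=-\dot w+\rho\dot N$ is proportional to $w$. Hence $c-S=-w+\rho N$ is proportional to $\gamma$. As $S\notin c(Y'_S)$, projection from $S$ preserves the degree, and $Y'_S\cdot\zeta=\eps'(\Z)$.
\end{proof}

We now make $\eps'$ explicit for non-developable $\Z$. At a point of $X_S$, let $\mu$ and $\mu'$ be the multiplicities of the branches $[\nu]$ and $[w]$. Up to units, $\nu\times\dot\nu=z^{\mu-1}w$ and $w\times\dot w=z^{\mu'-1}\nu$. So there are units $u_1,u_2$ such that
\begin{equation}\label{gammaloc}
\gamma=u_1z^{\mu-1}\ps ww\,w+u_2z^{\mu'-1}\ps\nu\nu\,\nu .
\end{equation}
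If $g$ is the genus of $X_S$, Pl\"ucker's formula reads
\begin{equation}\label{plucker}
r=2g-2+2d^\vee-\sum(\mu-1).
\end{equation}
The coordinates of $\gamma$ are sections of $K_{X_S}+2h+2h^\vee$. Hence, for every non-developable mirror,
\begin{equation}\label{epsprime}
\eps'(\Z)=2g-2+2r+2d^\vee-\sum\ord\gamma=3r+\sum(\mu-1-\ord\gamma).
\end{equation}
The {\bf conormal variety} of $\Z$ is the image of $X$ under $(m,\eta)$.

\begin{lem}\label{ordgamma}
Let $\Z$ be non-developable, and assume that its conormal variety has finitely many points over $\mathcal C_\infty$. At a point of $X_S$:
\begin{itemize}
\item if $\ps\nu\nu\ne0$, then $\ord\gamma=\min(\mu,\mu')-1$;
\item if $\ps\nu\nu=0$, then $\ord\ps\nu\nu=\mu$ and $\ord\gamma=\mu-1$.
\end{itemize}
In particular $\eps'(\Z)=3r+k^\vee-k_0^\vee$.
\end{lem}

\begin{proof}
Suppose first that $\ps ww\ne0$. Then $w$ and $\nu$ are independent, so $\ord\gamma$ is the least order of the two coefficients in \eqref{gammaloc}. If $\ps\nu\nu=0$, the tangent $w^\perp$ of the branch $[\nu]$ differs from the tangent $\nu^\perp$ of the isotropic conic, so $\ord\ps\nu\nu=\mu$. Both assertions follow.

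Now consider the divisor $\ps ww=0$ in the $\PP^2$-bundle $\{b=0\}\subset X\times\PP^3$. Let a component of it dominate $\PP^3$ but not $X$. It is then the full preimage of a curve along which the tangent plane varies, and $\ps ww=0$ for all $S$ in these planes. Since $\CC^3$ has no totally isotropic plane, this forces $m\in\mathcal C_\infty$ along the curve, contrary to the assumption.

So, for generic $S$, a point of $X_S$ with $\ps ww=0$ is a generic point of $\Z$. There $\ps\nu\nu\ne0$ and $\mu=1$. Also $\mu'=1$. Otherwise $\dot m$ would be proportional to $w$, so $\ps w{Aw}=0$, and Lemma \ref{lines} would give $S\in\Z$. Thus $\ord\gamma=0$, as claimed.
\end{proof}

\begin{lem}\label{jacobian}
Let $\Z$ be non-developable, and let $\mathcal J\subset\mathcal O_X$ be the ideal of $2\times2$ minors of the differential of $(m,\eta)$. At each point of $X_S$, the restriction of $\mathcal J$ to $X_S$ has order $\min(\mu,\mu')-1$.
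\end{lem}

\begin{proof}
In a suitable basis of $\bW$ with second vector $\bS$, we have locally $\eta=(1,b,\eta_2,\eta_3)$ and $\bm=(x_0,x_1,x_2,1)$. Take local coordinates $(b,z)$ on $X$. Then $\mathcal J$ is generated by the derivatives in $z$ of the $x_i$ and the $\eta_i$. We have
$$x_1db+x_2d\eta_2+d\eta_3=0,\qquad dx_0+b\,dx_1+\eta_2dx_2=0,$$
and so $dx_1\wedge db+dx_2\wedge d\eta_2=0$. These relations give $\mathcal J=(\partial_z\eta_2,\partial_zx_2)$. They also show that, on $b=0$, the two generators have orders $\mu-1$ and $\mu'-1$.
\end{proof}

\section{Proofs of Theorems \ref{thmPLU}, \ref{thmSMOOTH} and \ref{thmDIM}}\label{explicit}

As in the study of focal loci \cite{Tri,CT}, we use the bundle $\N_0\to X$ of lines in $\mathcal O(-h)\oplus\mathcal O(-h^\vee)$, which is birational to $\N$. We still write $\zeta$ for the class of $\mathcal O(1)$. The fibre coordinates $\rho_0$ and $\rho_1$ have classes $\zeta-h$ and $\zeta-h^\vee$. The direct image of $\zeta^{i+1}$ in $X$ is $s_i:=\sum_{l=0}^ih^{i-l}(h^\vee)^l$. On the cone over $\N_0$ we have
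$$\bc=\rho_0\bm+\rho_1\bk\eta,\qquad\xi=\rho_1\eta .$$
The {\bf base points}, where $\bc=0$, lie over the points where $V(\eta)$ is $\mathcal H^\infty$ or is tangent to $\mathcal C_\infty$ at $m$. If there are none, then $\N_0=\N$.

Let $M$ and $M'$ be the Jacobian matrices of $\bc$ and $\xi$ on this cone, so that $H=M'M^{-1}$. Then $\det M$ and the entries of
$$\Theta:=\det M\cdot H=M'\adj M$$
are regular sections of
$$L:=K_X+h+h^\vee+(n-1)\zeta .$$
We will use the following two facts.
\begin{itemize}
\item[(i)] $\Theta$ vanishes where $M$ has corank at least $2$.
\item[(ii)] $\Theta$ does not vanish where $M$ is invertible, nor where $\ker M$ is a line on which $M'\ne0$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thmPLU}]
By assumption there is no base point. Choose $X$ such that $\mathcal J$ is the ideal of a divisor $J$. The differential of $(m,\eta)$ then factors through a subbundle $\hat T$ of rank two of the pulled-back tangent bundle of $\PP^3\times\PP^{3\vee}$, with $-c_1(\hat T)=\hat K:=K_X-J$. We compute $M$ and $M'$ in local frames of $\hat T$, using lifts $\bm$ and $\eta$ with one coordinate equal to $1$. The matrices remain regular, and $K_X$ is replaced by $\hat K$ in $L$.

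The pair $(\bc,\xi)$ is an invertible linear transform of $(\rho_0\bm,\rho_1\eta)$. So $\ker M\cap\ker M'=0$ wherever $\rho_0\rho_1\ne0$. At generic points of the divisors $\rho_0=0$ and $\rho_1=0$, the matrix $M$ is invertible because $\det A\not\equiv0$. Along a divisor not contracted by $c$, the corank of $M$ is generically at most one. By (ii), every component of $\dv\Theta$ is contracted by $c$. Hence
$$\eps(\Z)=L\cdot\zeta^2=3d+4r+3d^\vee+\hat K\cdot(h+h^\vee).$$
By adjunction, Lemma \ref{jacobian} and \eqref{plucker},
$$\hat K\cdot h^\vee=2g-2-d^\vee-\sum(\min(\mu,\mu')-1)=r-3d^\vee+k^\vee .$$
This computation is purely projective, so dually $\hat K\cdot h=r-3d+k$. Thus $\eps(\Z)=6r+k+k^\vee$.

It remains to check that Lemma \ref{ordgamma} applies. Suppose that an irreducible curve of the conormal variety lies over $\mathcal C_\infty$. If it dominates $\mathcal C_\infty$, the relation $\eta(d\bm)=0$ shows that its planes are tangent to $\mathcal C_\infty$ at $m$. If it lies over a single point $m$, it is a curve in the $\PP^2$ of planes through $m$, so it meets the pencil of planes tangent to $\mathcal C_\infty$ at $m$. Both cases are excluded. So $\eps'(\Z)=3r+k^\vee-k_0^\vee$, and $\Z$ is not a sphere. We conclude by Theorems \ref{thmBIR} and \ref{thmDEG}.
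\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSMOOTH}]
The Gauss map of $\Z$ is finite, so $\Z$ is not developable. The surface $\Z^\vee$ is not the cone $V(Q)$, whose dual is $\mathcal C_\infty$, so $\Z$ is a mirror. We form $\N_0$ and $X_S$ over $\Z$ itself, and we bound $\eps$ and $\eps'$ separately.

\smallskip
\emph{The term $\eps$.}
The base locus has dimension at most one. So the two equations of a generic line $\ell$ cut out on $\N_0$ a curve of class $\zeta^2$. It consists of the strict preimage $\Gamma$ of $\ell$ and of the curves of base points. The number $\eps(\Z)$ is the degree of the polar divisor of $H$ on the normalization of $\Gamma$, that is,
$$\eps(\Z)=L\cdot\Gamma-\sum\ord\Theta ,$$
where the sum is over the branches of $\Gamma$. As in the previous proof, $\Theta$ does not vanish on $\Gamma$ outside the base points. The class $L=2\zeta+(2d-4)h$ is ample. Hence
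$$\eps(\Z)\le L\cdot\zeta^2=2d(d-1)(2d-1),$$
with equality if and only if the base locus is finite and $\Theta$ vanishes at none of its points.

At a base point, the vector $\rho_0\partial_{\rho_0}+\rho_1\partial_{\rho_1}$ is in $\ker M$, and $M'$ sends it to $\rho_1\eta\ne0$. By (i) and (ii), equality holds if and only if $M$ has corank one at each base point. This means that the base scheme has no nonzero tangent vector.

Take $\eta=DF$ and $\rho_1=1$, and put $F_\infty:=F_{|t=0}$. The base scheme is
$$F=0,\qquad\rho_0t=0,\qquad\nabla_yF+\rho_0y=0 .$$
All its points have $t=0$. Its tangent vectors correspond to the vectors $v\in\CC^3/\CC y$ such that
$$\ps{\nabla F_\infty}v=0\qquad\text{and}\qquad(\hess F_\infty+\rho_0)v\in\CC y .$$
\begin{itemize}
\item The points with $\rho_0=0$ are the singular points of $V(F_\infty)$. There $\hess F_\infty$ maps $\CC^3/\CC y$ to $y^\perp$. There is no nonzero $v$ exactly when this map is bijective and $y\notin y^\perp$, that is, at an ordinary node outside $\mathcal C_\infty$.
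\item The points with $\rho_0\ne0$ are the smooth points of $V(F_\infty)$ where it is tangent to $\mathcal C_\infty$. Let $v$ span the common tangent $y^\perp/\CC y$. The vector $(\hess F_\infty+\rho_0)v$ is orthogonal to $y$, so it lies in $\CC y$ exactly when it is orthogonal to $v$. This says that the Hessian of $F_\infty+\frac{\rho_0}2\ps yy$ vanishes on $v$, that is, that the intersection number is at least $3$.
\end{itemize}
So $\eps(\Z)=2d(d-1)(2d-1)$ if and only if (b) holds.

\smallskip
\emph{The term $\eps'$.}
The curve $X_S$ is a smooth complete intersection of degrees $d$ and $d-1$. So \eqref{epsprime} gives
$$\eps'(\Z)=d(d-1)(4d-5)-\sum\ord\gamma\le d(d-1)(4d-5).$$
Assume (b). Then $\mathcal C_\infty\not\subset\Z$, and Lemma \ref{ordgamma} applies. By Lemma \ref{jacobian}, $\min(\mu,\mu')=1$ everywhere. So $\gamma$ vanishes exactly at the multiple zeros of $Q(DF)$ on $X_S$. Since $X_S$ is a generic member of an ample system without base points, there is no such zero if and only if (a) holds.

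The two bounds add up to $d(d-1)(8d-7)$, and Theorem \ref{thmDEG} ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmDIM}]
A generic $\Z$ is smooth and transverse to $\mathcal H^\infty$ and $\mathcal C_\infty$. So we take $X=\Z$ and $\N=\N_0$. The $2$-jet at a point of a form of degree $d\ge2$ can be prescribed. Hence a condition of codimension at least two on pointed $2$-jets of hypersurfaces defines a subset of codimension at least two in a generic $\Z$. For the same reason, $A$ has distinct nonzero eigenvalues at a generic point. By Lemma \ref{fixed}, $\Sigma_S(\Z)=\Sigma_S^*(\Z)$.

We claim that $\dv(\Theta_{|\T})$ is the reduced divisor $\rho_1=0$. Over $\Z^\circ$, the form $\Theta_{|\T}$ is given up to a unit by $\rho A\adj(1-\rho A)$. On a generic fibre this has a simple zero at $\rho=0$ and no other zero, even at infinity. It vanishes on a whole fibre only if $A=0$.

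Consider next a point where exactly one of $t$ and $Q(\eta)$ vanishes, and where the Gauss map is an immersion. If $Q(\eta)\ne0$, the image of $M$ at $(\rho_0,\rho_1)=(1,0)$ is $\T+\CC\bk\eta=\bW$. If $t\ne0$, its image at $(0,1)$ is $\CC\bm+\bk(\{\eta':\eta'(\bm)=0\})=\bW$. So, at a generic point of the fibre, $H=M'M^{-1}$ is regular of rank $n\ge3$. It cannot vanish on the hyperplane $\T$.

There remain the points of $\Z^\circ$ where $A=0$, and the points where two of $t$, $Q(\eta)$ and $\det\hess F$ vanish. They form a set of codimension at least two, and the claim follows.

We have $0\le\dv\Theta\le\dv(\Theta_{|\T})$, and $\Theta\neq0$ at the generic point of $\rho_1=0$. So $\dv\Theta=0$. Thus $E\sim L$ and $E'\sim L-\zeta+h^\vee$. Put $\delta=d-1$, so that $h^\vee=\delta h$, $K_X=(d-n-1)h$ and $h^{n-1}=d$. The two terms of Theorem \ref{thmGEN} are
\begin{align*}
(n-1)s_{n-1}+(K_X+h+h^\vee)s_{n-2}&=d\delta\Big[(n-1)\delta^{n-2}+2\sum_{i=0}^{n-2}\delta^i\Big],\\
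h^\vee\big((n-2)s_{n-2}+(K_X+h+2h^\vee)s_{n-3}\big)&=d\delta\Big[(n-1)\delta^{n-2}+2\sum_{i=0}^{n-2}\delta^i-3\Big].
\end{align*}
The first is Trifogli's degree of the focal locus \cite{Tri}. Their sum is $D_n(d)$.

Finally let $\Z$ and $S$ be arbitrary, and let $\ell$ be a generic line. Each point of $\ell$ on a hypersurface component of $\Sigma_S(\Z)$ comes from an isolated point of $\Phi^{-1}(\ell)$. The set $\Phi^{-1}(\ell)$ is defined by $n+1$ equations in the $n+1$ unknowns $(m,[\lambda_0:\lambda_1])\in\CC^n\times\PP^1$: the equation $F=0$, the focal equation, and the $n-1$ equations of $\ell$. Isolated solutions of such a system persist under small perturbations of $(F,S,\ell)$. For generic $(F,S,\ell)$ there are exactly $D_n(d)$ solutions, by the above and Theorem \ref{thmBIR}. This gives the bound.
\end{proof}

\appendix
\section{A caustic with a conical component}\label{cone}

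We construct the example announced in Theorem \ref{thmBIR}(2). Let $\mathcal Q\subset\PP(\mathfrak{sl}_3)$ be the six-dimensional quadric $\operatorname{tr}x^2=0$. The nilpotent matrices form the irreducible hypersurface $\mathcal W\subset\mathcal Q$ of equation $\operatorname{tr}x^3=0$. Those of rank one form a threefold $\mathcal F$. Conjugating a nilpotent matrix $x$ of rank two to a Jordan block, one checks the following facts.
\begin{itemize}
\item The line $(x\,x^2)$ lies in $\mathcal W$, and is orthogonal to $\mathcal W$ at $x$ for the trace form.
\item This line is tangent to $\mathcal F$ at $x^2$, because $x\in[\mathfrak{sl}_3,x^2]$.
\item The fibres of $x\mapsto x^2$ are open subsets of planes, namely the planes of strictly triangular matrices for a flag.
\end{itemize}

A stereographic projection identifies an open subset of $\mathcal Q$ conformally with $\CC^6$, and sends lines to isotropic lines. Choose generic affine coordinates $(c,\rho)\in\CC^5\times\CC$ in which the metric is $\ps{dc}{dc}-d\rho^2$. Let $\Z\subset\PP^5$ be the closure of $\mathcal W\cap\{\rho=0\}$. It is irreducible by Bertini's theorem.

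By the first fact, the line through a generic $m\in\Z$ is $\{(m+\rho N,\rho)\}$, where $N$ is a unit normal to $\Z$. It touches $\mathcal F$ at a point $(c(m),\rho(m))$. By the third fact, the resulting map $\Z\dashrightarrow\mathcal F$ is dominant, with one-dimensional generic fibres. The preimage of the tangent direction $\CC(N,1)$ under its differential is a plane. By \eqref{dc}, $1-\rho(m)A$ vanishes on this plane. So $\Z$ is a mirror, and by Lemma \ref{fixed} the point
$$\big[\,2w_N\,(c(m),1)-\rho(m)\,\bS\,\big]$$
is focal.

Along a fibre, $c$ and $\rho$ are constant while $N=(c-m)/\rho$ varies. So $w_N=\ps{S-c}N+\rho$ varies for generic $S$, and this focal point describes the line $(Sc)$. Thus $\Sigma_S(\Z)$ contains the cone with vertex $S$ over the threefold $c(\mathcal F)$, which is a hypersurface of $\PP^5$. For $n>5$, the same argument applies to the cylinder $\Z\times\CC^{n-5}$.

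\end{document}
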